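\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{intheorem}{Theorem}

\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Gbar}{\overline{\Gamma}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
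\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}

\title{A Brill--Noether theorem for enriched curves of pseudocompact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Osserman has defined limit linear series on nodal curves with an enriched structure. For curves of pseudocompact type he has shown that they can be smoothed whenever their moduli space has the expected dimension, a hypothesis that was known only for special families. We prove it for the general enriched curve of pseudocompact type, with no restriction on the rank, the genera of the components, the number of nodes between two components, or the edge lengths. Hence every limit linear series on such a curve is a limit in every smoothing. For a very general such curve, the set of all limits of linear series is determined by the enriched structure. The proof combines a tropical transversality statement, which isolates the role of the enriched structure, with a theorem on the relative position of two flags of polynomials.
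\end{abstract}

\section{Introduction}

Let $\Xcal/k[[t]]$ be a family of curves with smooth generic fibre and nodal special fibre $X$. We would like to describe the limits of the linear series on the generic fibre. For $X$ of compact type this is the subject of the theory of Eisenbud and Harris \cite{EH}. For other $X$ the limits depend on the family, and Main\`o \cite{Maino} introduced enriched structures to record this dependence to first order. Their moduli spaces have been constructed over arbitrary bases in \cite{BH} and by logarithmic methods in \cite{Spelier}. We use the following concrete version.

\begin{definition}
Let $X$ be a nodal curve with smooth components over an algebraically closed field $k$, and let $p_i,q_i$ be the two branches at the node $i$. An \emph{enriched curve} $(X,n,e)$ is given by a positive integer $n_i$, the \emph{length}, and a nonzero element $e_i\in T_{p_i}\otimes T_{q_i}$ for every node. A \emph{smoothing} of $(X,n,e)$ is a flat proper family over $k[[t]]$ with special fibre $X$ and with equation $xy=e_it^{n_i}$ at the node $i$. Here $e_i$ is viewed as a scalar by pairing it with $dx\otimes dy$.
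\end{definition}

When all lengths are $1$ this is Main\`o's notion, up to rescaling the $e_i$; see \cite[Sections 4 and 5]{Spelier}. In general it gives an enriched structure in her sense on the special fibre of the regular model.

The curve $X$ is of \emph{pseudocompact type} if its dual graph $\Gamma$ becomes a tree $\Gbar$ when parallel edges are identified. This class contains all curves of compact type and all curves with two components. Osserman \cite{Oss19} attaches a space of limit linear series to an enriched curve, a rank $r$ and an admissible multidegree of total degree $d$. For $X$ of pseudocompact type and genus $g$, he proves a smoothing theorem under the hypothesis that this space has dimension
\[
\rho(g,r,d)=g-(r+1)(g-d+r).
\]
In \cite{Oss16} he reduces the hypothesis to the statement that certain gluing conditions have maximal codimension, and verifies that statement for several families. Our main theorem establishes the hypothesis for every dual graph of pseudocompact type.

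\begin{intheorem}[Theorem~\ref{thm:upper}, Corollary~\ref{cor:pure}]
\label{thm:main}
Fix a dual graph $\Gamma$ of pseudocompact type, the genera of the components, the lengths $n$, a rank $r$, and an admissible multidegree of total degree $d$. Assume that $k$ has characteristic $0$ or that $\Gbar$ is a path. On a general enriched curve $(X,n,e)$ with these data, the space of limit linear series is empty or of pure dimension $\rho(g,r,d)$. In particular it is empty if $\rho(g,r,d)<0$.
\end{intheorem}

A base change of degree $M$ replaces $(X,n,e)$ by $(X,Mn,e)$. Since Theorem~\ref{thm:main} allows all lengths, it determines all limits.

\begin{intheorem}[Corollary~\ref{cor:pure}, Corollary~\ref{cor:limits}]
\label{thm:mainsmooth}
In the situation of Theorem~\ref{thm:main}, let $\Xcal$ be any smoothing of $(X,n,e)$. Every limit linear series is the limit of a linear series on the geometric generic fibre of $\Xcal$. If $(X,n,e)$ is very general, then the limits of linear series on the geometric generic fibre are exactly the limit linear series on the curves $(X,Mn,e)$ with $M\geq1$. In particular they do not depend on $\Xcal$.
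\end{intheorem}

It is not enough to take $X$ general. The enriched structure has to be general as well.

\begin{example}
\label{ex:intro}
Let $X$ consist of two curves of genus $1$ meeting in two nodes of length $1$. Then $g=3$ and $\rho(3,1,2)=-1$. The two components carry the pencils $|p_1+p_2|$ and $|q_1+q_2|$. To form a limit linear series from them, one chooses gluing constants $c_1,c_2$ and imposes two conditions (Definition~\ref{def:compatible}). The first matches the values of the first pencil at the nodes with the derivatives of a section of the second, and it fixes $c_1/c_2$. The second has the roles exchanged, and it fixes $c_1e_1/c_2e_2$. So every such $X$ has exactly one ratio $e_1/e_2$ for which the two pencils form a limit $g^1_2$.
\end{example}

The proof follows the pattern of this example. The gluing conditions at a group of parallel nodes are conditions on a point $c$ of a torus, evaluated at a sequence of translates $c,ce,ce^2,\dots$ when the lengths are $1$. In Section~\ref{sec:trop} we show that such conditions are independent for general $e$. After a degeneration, each single condition compares two spaces of polynomials, and it is governed by the following theorem. For $p\in k^N$, write $U_a(p)\subset k^N$ for the space of vectors $(f(p_1),\dots,f(p_N))$ with $\deg f<a$.

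\begin{intheorem}[Theorem~\ref{thm:flags}]
\label{thm:mainflags}
Let $p,q\in k^N$ be general, in any characteristic. The set of $c\in\G_m^N$ for which the flags $c\,U_\bullet(p)$ and $U_\bullet(q)$ are in a given relative position has at least the codimension that this position has in the flag variety.
\end{intheorem}

Earlier cases of Theorem~\ref{thm:main} restrict the curve or the multidegree. Compact type is treated in \cite{EH}. Osserman \cite{Oss16} treats families with few nodes between adjacent components, and He \cite{He1} treats multidegrees that are in a suitably general position on the edges. Two rational curves meeting in any number of points were treated by Caporaso \cite{Cap} for $r\le2$ and by He \cite{He2} for all $r$. For the canonical series on curves with two components, see Esteves and Medeiros \cite{EM}. We make detailed comparisons in Sections~\ref{sec:osserman} and~\ref{sec:binary}. We prove nothing here about curves that are not of pseudocompact type.

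\section{Conventions and notation}

The field $k$ is algebraically closed. Curves are not assumed to be stable. Enriched curves with fixed dual graph, genera and lengths form an irreducible stack, and \emph{general} means in a dense open substack. The dimensions we consider are constructible functions on this stack, so it suffices to bound them at one geometric generic point. A torus $\G_m^I$ acts diagonally on $k^I$.

\subsection{Limit linear series}
\label{subsec:lls}

We give an explicit description of limit linear series. It is compared with Osserman's definition in Section~\ref{sec:osserman}.

\begin{definition}
A \emph{schedule} on a finite set $I$ consists of real numbers $\mu_i$ and $n_i>0$ and integers $m_i\ge0$ for $i\in I$. We say that $i$ is \emph{visited} at the times $\mu_i+un_i$ for integers $0\le u<m_i$. Let $\tau_1<\dots<\tau_s$ be the times at which some element is visited, and let $I_j\subset I$ be the set of elements visited at time $\tau_j$. For $i\in I_j$ define $u_{ji}$ by
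\[
\tau_j=\mu_i+u_{ji}n_i .
\]
We put $\Delta=\sum_i m_i=\sum_j|I_j|$. For $c,e\in\G_m^I$ we put
\[
c^{(j)}=(c_ie_i^{u_{ji}})_{i\in I_j}\in\G_m^{I_j}.
\]
\end{definition}

Let $Z$ and $Z'$ be smooth curves with distinct points $(p_i)_{i\in I}$ and $(q_i)_{i\in I}$, and fix local coordinates at these points. Define
\[
D_j=\sum_{j'<j}\sum_{i\in I_{j'}}p_i,\qquad D'_j=\sum_{j'>j}\sum_{i\in I_{j'}}q_i ,
\]
so that $\deg D_j+|I_j|+\deg D'_j=\Delta$.

Let $V$ and $V'$ be $(r+1)$-dimensional spaces of sections of line bundles $L$ on $Z$ and $L'$ on $Z'$. Choose local generators of $L$ at the $p_i$ and of $L'$ at the $q_i$. We write $V(-D)$ for the sections in $V$ that vanish along $D$. For $f\in V(-D_j)$, let $\lead_j(f)\in k^{I_j}$ be the vector whose $i$th entry is the Taylor coefficient of order $u_{ji}$ at $p_i$. For $f'\in V'(-D'_j)$, define $\lead'_j(f')$ in the same way from the coefficients of order $m_i-1-u_{ji}$ at $q_i$.

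\begin{definition}
\label{def:compatible}
Fix $e\in\G_m^I$. The triple $(V,V',c)$ is \emph{compatible} if for every $j$ the space
\[
C_j=\{(f,f')\in V(-D_j)\oplus V'(-D'_j)\mid c^{(j)}\lead_j(f)=\lead'_j(f')\}
\]
has dimension at least $r+1$.
\end{definition}

If we regard $c_i$ as an isomorphism $L|_{p_i}\to L'|_{q_i}$, this does not depend on the local generators. It is also unchanged when all $c_i$ are multiplied by the same scalar.

Let $W_j,W'_j\subset k^{I_j}$ be the images of $\lead_j$ and $\lead'_j$, and let $r_j,r'_j$ be their dimensions. Put $R_j=r_1+\dots+r_j$ and $R'_j=r'_1+\dots+r'_j$.

\begin{lemma}
\label{lem:graded}
Suppose that $V(-D_{s+1})=0$ and $V'(-D'_0)=0$. Then $(V,V',c)$ is compatible if and only if
\[
\dim\bigl(c^{(j)}W_j\cap W'_j\bigr)\ge R_j-R'_{j-1}\quad\text{for all }j.
\]
In that case $R_j\le R'_j$ for all $j$.
\end{lemma}
\begin{proof}
The kernel of $\lead_j$ is $V(-D_{j+1})$, of dimension $r+1-R_j$. The kernel of $\lead'_j$ is $V'(-D'_{j-1})$, of dimension $R'_{j-1}$. Hence
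\[
\dim C_j=r+1-R_j+R'_{j-1}+\dim(c^{(j)}W_j\cap W'_j).
\]
The last claim holds because the intersection has dimension at most $r'_j$.
\end{proof}

Now let $(X,n,e)$ be an enriched curve of pseudocompact type, with components $Z_v$ of genus $g_v$. Orient the edges of $\Gbar$. For an edge $\eps$ from $v$ to $v'$, let $I_\eps$ be the set of nodes over $\eps$, with $p_i\in Z_v$ and $q_i\in Z_{v'}$. Then
\begin{equation}
\label{eq:genus}
g=\sum_vg_v+\sum_\eps(|I_\eps|-1).
\end{equation}

\begin{definition}
A \emph{type} consists of an integer $d_v$ for each vertex, an integer $b_\eps\ge0$ for each edge of $\Gbar$, and an integer $0\le\mu_i<n_i$ for each node. It defines a schedule on $I_\eps$ in which $i$ is visited at the times $\mu_i+un_i\le b_\eps$. We require $\Delta_\eps>d_v$ for both ends $v$ of $\eps$. The \emph{degree} of the type is
\begin{equation}
\label{eq:degree}
d=\sum_vd_v-\sum_\eps(\Delta_\eps-|I_\eps|).
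\end{equation}
A \emph{limit linear series} of this type consists of a linear series $(L_v,V_v)\in G^r_{d_v}(Z_v)$ for each vertex and an isomorphism $c_i\colon L_v|_{p_i}\to L_{v'}|_{q_i}$ for each node, such that $(V_v,V_{v'},(c_i)_{i\in I_\eps})$ is compatible for every $\eps$. The $c_i$ are taken up to one common scalar for each $\eps$. We denote the space of limit linear series by $G(X,n,e)$.
\end{definition}

We will use the Brill--Noether theorem with ramification. A linear series with vanishing sequence $a_0<\dots<a_r$ at a point has \emph{weight} $\sum_l(a_l-l)$ there.

\begin{theorem}[{\cite[Theorem 4.5]{EH}, \cite{Oss14}}]
\label{thm:EH}
Let $(Y,o_1,\dots,o_m)$ be a general pointed curve of genus $h$, and assume that the characteristic is $0$ or that $m\le2$. The locus in $G^r_d(Y)$ with weights $\omega_1,\dots,\omega_m$ at the marked points has dimension at most $\rho(h,r,d)-\sum\omega_l$.
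\end{theorem}

\subsection{Reductions}

For an algebraically closed field $F$, let $K=F((t^{\R}))$ be the field of Hahn series. It is complete and algebraically closed, with value group $\R$, residue field $F$ and valuation ring $\Ocal$. The \emph{reduction} of a subspace $A\subset K^N$ is the image of $A\cap\Ocal^N$ in $F^N$. It has the same dimension as $A$. Hence the dimension of an intersection of two subspaces cannot drop under reduction. We also use the following standard fact.

\begin{lemma}[{\cite[Section 4]{OP}, \cite[Section 4]{Gub}}]
\label{lem:reduction}
Let $\Pcal$ be a separated $\Ocal$-scheme of finite type, and let $S\subset\Pcal_K$ be closed and irreducible. Suppose that some $K$-point of $S$ extends to an $\Ocal$-point of $\Pcal$. Then the reductions of all such points are the $F$-points of a closed subset of $\Pcal_F$ of dimension $\dim S$.
\end{lemma}

\section{A tropical transversality statement}
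\label{sec:trop}

In this section we show that conditions imposed at different times of a schedule are independent when $e$ is general. This is the only point at which the generality of the enriched structure is used.

\begin{proposition}
\label{prop:transversal}
Fix a schedule on $I$ and closed subsets $S_j\subset\G_m^{I_j}$ for $1\le j\le s$. If the $e_i$ are algebraically independent over a field of definition of the $S_j$, then
\[
\dim\{c\in\G_m^I\mid c^{(j)}\in S_j\text{ for all }j\}\le|I|-\sum_j\bigl(|I_j|-\dim S_j\bigr).
\]
\end{proposition}
\begin{proof}
Let $T$ be an irreducible component of $\{(c,e)\mid c^{(j)}\in S_j\text{ for all }j\}$ that dominates the second factor $\G_m^I$. We must show that $\dim T\le2|I|-\sum_j(|I_j|-\dim S_j)$.

We tropicalise with respect to the trivial valuation, using the theorem of Bieri and Groves \cite{BG} (see \cite[Chapter 3]{MS}). The set $\trop T\subset\R^I\times\R^I$, with coordinates $(\gamma,\eta)$, is a finite union of convex cones of dimension $\dim T$, and it surjects onto the $\eta$-space. Choose one of these cones, $\sigma$, whose image has full dimension.

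The linear map $(\gamma,\eta)\mapsto(\gamma_i+u_{ji}\eta_i)_{i\in I_j}$ sends $\sigma$ into $\trop S_j$, which is a finite union of cones of dimension at most $\dim S_j$. As $\sigma$ is convex, its image lies in a single linear subspace $\Lambda_j\subset\R^{I_j}$ of dimension at most $\dim S_j$. Thus $\sigma$ is contained in
\[
\Lambda=\{(\gamma,\eta)\mid(\gamma_i+u_{ji}\eta_i)_{i\in I_j}\in\Lambda_j\text{ for all }j\},
\]
and $\Lambda$ surjects onto the $\eta$-space.

We claim that the annihilators $\Lambda_j^\perp\subset\R^{I_j}\subset\R^I$ are linearly independent. Suppose that $f_j\in\Lambda_j^\perp$ and $\sum_jf_j=0$. On $\Lambda$ we have
\[
0=\sum_j\sum_{i\in I_j}f_{ji}(\gamma_i+u_{ji}\eta_i)=\sum_i\Bigl(\sum_ju_{ji}f_{ji}\Bigr)\eta_i ,
\]
so $\sum_ju_{ji}f_{ji}=0$ for every $i$. Since $\tau_j=\mu_i+u_{ji}n_i$ whenever $f_{ji}\ne0$, it follows that $\sum_j\tau_jf_j=0$. This is again a relation between the $\Lambda_j^\perp$. By repeating the argument we get $\sum_j\tau_j^mf_j=0$ for all $m\ge0$. The $\tau_j$ are distinct, so all $f_j$ vanish, which proves the claim.

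Therefore $\Lambda$ has codimension $\sum_j(|I_j|-\dim\Lambda_j)$, and $\dim T=\dim\sigma\le\dim\Lambda$ gives the bound.
\end{proof}

\section{The relative position of two flags}
\label{sec:flags}

For a permutation $\pi$ of $\{1,\dots,N\}$ and $0\le a,b\le N$, put
\[
h_\pi(a,b)=\#\{i\le a\mid\pi(i)>b\},
\]
and let $\ell(\pi)$ be the number of inversions of $\pi$. Let $U_\bullet$ and $A^\bullet$ be complete flags in $k^N$, where $U_a$ has dimension $a$ and $A^b$ has codimension $b$. There is a unique $\pi$ with $\dim(U_a\cap A^b)=h_\pi(a,b)$ for all $a,b$, called their \emph{relative position}. The flags in position $\pi$ to a fixed flag form a Schubert cell of codimension $\ell(\pi)$.

For $p,q\in k^N$, each with distinct entries, we use the flags $U_a(p)$ from the introduction and $A^b(q)=U_{N-b}(q)$. The goal of this section is the following theorem.

\begin{theorem}
\label{thm:flags}
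Let $p_1,\dots,p_N,q_1,\dots,q_N$ be algebraically independent over the prime field. For every $\pi$, the set of $c\in\G_m^N$ for which $c\,U_\bullet(p)$ and $A^\bullet(q)$ have relative position $\pi$ has dimension at most $N-\ell(\pi)$.
\end{theorem}

The proof is an induction in which $p_N$ and $q_N$ go to infinity at incommensurable speeds. It uses one inequality about permutations, Lemma~\ref{lem:perm}, which is proved in the appendix.

\begin{proof}
The case $N=1$ is trivial. The statement does not depend on the choice of the algebraically independent tuple. So we take $p_i,q_i$ for $i<N$ algebraically independent in an algebraically closed field $F$, and we work over $K=F((t^\R))$ with
\[
p_N=t^{-1},\qquad q_N=t^{-\alpha},\qquad\alpha>0\text{ irrational}.
\]
Let $S$ be an irreducible component of the closure of the set in question. Every $c\in S$ satisfies
\begin{equation}
\label{eq:rank}
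\dim\bigl(c\,U_a(p)\cap A^b(q)\bigr)\ge h_\pi(a,b)\quad\text{for all }a,b.
\end{equation}
Let $\gamma\in\R^N$ be the vector of valuations of some point of $S$. After renumbering we may assume that $\gamma_1\le\dots\le\gamma_{N-1}$. For $c\in S(K)$ with valuation $\gamma$, let $\bar c\in\G_m^N(F)$ be the reduction of $(t^{-\gamma_i}c_i)_i$. By Lemma~\ref{lem:reduction} these points form a closed set $\bar S$ of dimension $\dim S$. We will bound $\dim\bar S$.

\medskip\noindent\emph{Step 1: the limits of the two flags.}
Fix such a point $c$. For $\theta\in\R$, apply the diagonal matrix
\[
\bigl(t^{-\gamma_1/2},\dots,t^{-\gamma_{N-1}/2},t^\theta\bigr)
\]
to both flags. We compute the reductions in $F^N=F^{N-1}\oplus F\mathbf v$, where $\mathbf v$ is the last basis vector.

The flag $U_\bullet(p)$ is spanned by the values of the polynomials $\prod_{j<a}(x-p_j)$. Let $1\le a\le N-1$. Multiply the corresponding vector by $c$, by the diagonal matrix, and by $t^{-\gamma_a/2}$. Its first $N-1$ coordinates are then integral. They reduce to a vector $y_a\in F^{N-1}$ that is supported on $\{i\ge a\mid\gamma_i=\gamma_a\}$ and has nonzero $a$th entry. Its last coordinate has leading term $\bar c_Nt^{\theta-\phi(a)}$, where
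\[
\phi(a)=a-1+\gamma_a/2-\gamma_N .
\]
The function $\phi$ is strictly increasing. Put $\bar U_a=\langle y_1,\dots,y_a\rangle$. The reduction of the transform of $c\,U_a(p)$ is
\begin{equation}
\label{eq:limU}
\begin{cases}
\bar U_a&\text{if }\theta>\phi(a),\\
\bar U_{a-1}\oplus\langle y_a+\bar c_N\mathbf v\rangle&\text{if }\theta=\phi(a),\\
\bar U_{a-1}\oplus\langle\mathbf v\rangle&\text{if }\theta<\phi(a).
\end{cases}
\end{equation}
The first two cases are immediate. In the third, the last coordinate of the $a$th vector is dominant. Subtracting multiples of this vector clears the last coordinates of the earlier ones, and the multipliers have positive valuation because $\phi$ is increasing.

The space $A^b(q)$ is spanned by the values of the polynomials $\prod_{b'<j<N}(x-q_j)$ with $b\le b'\le N-1$. Let $1\le b\le N-1$. Multiply the vector with $b'=b$ by the diagonal matrix and by $t^{\gamma_b/2}$. Its first $N-1$ coordinates reduce to a vector $z_b$ that is supported on $\{i\le b\mid\gamma_i=\gamma_b\}$ and has nonzero $b$th entry. Its last coordinate has leading term $t^{\theta-\psi(b)}$, where
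\[
\psi(b)=\alpha(N-1-b)-\gamma_b/2 .
\]
The function $\psi$ is strictly decreasing. Put $\bar A^b=\langle z_{b+1},\dots,z_{N-1}\rangle$. In the same way as before, the reduction of the transform of $A^b(q)$ is
\begin{equation}
\label{eq:limA}
\begin{cases}
\bar A^{b-1}&\text{if }\theta>\psi(b),\\
\bar A^b\oplus\langle z_b+\mathbf v\rangle&\text{if }\theta=\psi(b),\\
\bar A^b\oplus\langle\mathbf v\rangle&\text{if }\theta<\psi(b).
\end{cases}
\end{equation}

\medskip\noindent\emph{Step 2: the induction hypothesis.}
The flags $\bar U_\bullet$ and $\bar A^\bullet$ in $F^{N-1}$ depend only on $\gamma$ and $\bar c'=(\bar c_1,\dots,\bar c_{N-1})$. Let $\pi'$ be their relative position.

Divide $\{1,\dots,N-1\}$ into \emph{blocks}, the maximal intervals on which $\gamma$ is constant. Both flags are direct sums over the blocks. The flag $\bar U_\bullet$ fills the blocks from the left and $\bar A^\bullet$ fills them from the right, so $\pi'$ preserves each block. On a block $J$, the two flags are $\bar c_JU_\bullet(p_J)$ and $A^\bullet(q_J)$, up to diagonal matrices that do not depend on $\bar c$. We apply the induction hypothesis to each block and obtain
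\begin{equation}
\label{eq:induction}
\dim\{\bar c'\mid\text{the relative position is }\pi'\}\le N-1-\ell(\pi').
\end{equation}

\medskip\noindent\emph{Step 3: comparison of $\pi$ and $\pi'$.}
Let $1\le a,b\le N-1$. If $\phi(a)\ne\psi(b)$, choose $\theta$ strictly between these two numbers. Then \eqref{eq:rank}, \eqref{eq:limU} and \eqref{eq:limA} give
\begin{equation}
\label{eq:twosides}
h_\pi(a,b)\le
\begin{cases}
h_{\pi'}(a,b)&\text{if }\phi(a)<\psi(b),\\
h_{\pi'}(a-1,b-1)&\text{if }\phi(a)>\psi(b).
\end{cases}
\end{equation}

Call $a$ a \emph{tie} if $\phi(a)=\psi(\pi'(a))$. There is at most one tie. Indeed, let $a<a'$ be ties, with images $b$ and $b'$ under $\pi'$. Monotonicity gives $b>b'$. As $\pi'$ preserves the blocks, all four indices lie in one block. Subtracting the two equations gives $a'-a=\alpha(b-b')$, which is impossible because $\alpha$ is irrational.

Suppose that $a$ is a tie. Put $b=\pi'(a)$ and take $\theta=\phi(a)$. The space $H=\bar U_a\cap\bar A^{b-1}$ has dimension $h_{\pi'}(a,b)+1$. Let $\lambda$ and $\lambda'$ be the linear forms on $H$ that give the coefficients of $y_a$ and of $z_b$. The form $\lambda'$ is nonzero, since its kernel $\bar U_a\cap\bar A^b$ has dimension $h_{\pi'}(a,b)$. The intersection of the two reductions in \eqref{eq:limU} and \eqref{eq:limA} is isomorphic to the kernel of $\bar c_N\lambda-\lambda'$ on $H$. Hence
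\[
h_\pi(a,b)\le h_{\pi'}(a,b)+1 .
\]
Equality forces $\bar c_N\lambda=\lambda'$, and this equation determines $\bar c_N$ from $\bar c'$.

By Lemma~\ref{lem:perm} we conclude that one of the following holds:
\begin{enumerate}
\item $\ell(\pi')\ge\ell(\pi)$;
\item $\ell(\pi')=\ell(\pi)-1$, and $\bar c_N$ is determined by $\bar c'$.
\end{enumerate}
Consider the part of $\bar S$ on which $\pi'$ is a given permutation. By \eqref{eq:induction}, its dimension is at most $N-\ell(\pi')$ in the first case and at most $N-1-\ell(\pi')$ in the second. In both cases this is at most $N-\ell(\pi)$.
\end{proof}

The theorem says that, as far as dimensions go, the torus behaves like the whole general linear group. We will use it in the following form.

\begin{corollary}
\label{cor:cells}
Let $p,q$ be as in Theorem~\ref{thm:flags}. Let $\Omega$ be a Schubert cell of $m$-dimensional subspaces of $k^N$ for the flag $U_\bullet(p)$, and let $\Omega'$ be a Schubert cell of $m'$-dimensional subspaces for the flag $U_\bullet(q)$. For every $\nu\ge0$, the variety
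\[
\{(c,W,W')\in\G_m^N\times\Omega\times\Omega'\mid\dim(cW\cap W')\ge\nu\}
\]
has dimension at most $N+\dim\Omega+\dim\Omega'-\nu(N-m-m'+\nu)$. The same holds if the two flags are replaced by translates under $\G_m^N$.
\end{corollary}
\begin{proof}
Let $Q$ be the variety defined in the same way with $\GL_N$ in place of $\G_m^N$. Projecting to $\Omega\times\Omega'$ gives
\[
\dim Q\le N^2+\dim\Omega+\dim\Omega'-\nu(N-m-m'+\nu).
\]
The matrices $x$ for which $xU_\bullet(p)$ and $A^\bullet(q)$ have position $\pi$ form a double coset for the stabilisers of the two flags. This double coset has codimension $\ell(\pi)$ in $\GL_N$. The stabilisers preserve $\Omega$ and $\Omega'$, so the fibres of $Q\to\GL_N$ over it are all isomorphic. If they are nonempty, their dimension is at most $\dim Q-N^2+\ell(\pi)$. By Theorem~\ref{thm:flags}, the part of $Q$ over the intersection of the double coset with $\G_m^N$ has dimension at most $N+\dim Q-N^2$. The last statement follows by translating $c$.
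\end{proof}

\section{The gluing conditions on rational curves}
\label{sec:rational}

We now combine the previous two sections. We take $Z=Z'=\mathbb A^1$ and trivial line bundles, with local coordinates $x-p_i$ and $x-q_i$. If an $(r+1)$-dimensional space $V$ of polynomials has elements of degrees $a_0<\dots<a_r$, we put $\wt V=\sum_l(a_l-l)$.

\begin{proposition}
\label{prop:rational}
Fix a schedule on $I$ and an integer $\omega$, and let the $p_i,q_i,e_i$ be algebraically independent over the prime field. Consider the set of $c\in\G_m^I$ for which there is a compatible triple $(V,V',c)$, where $V$ and $V'$ consist of polynomials of degree less than $\Delta$ and $\wt V+\wt V'\le\omega$. This set has dimension at most
\[
|I|+\omega-(r+1)(\Delta-r-1).
\]
\end{proposition}
\begin{proof}
Let $\Pi_j$ be the monic polynomial with divisor $D_j$, and put $P_j=\Pi_j\cdot k[x]_{<|I_j|}$. The space of polynomials of degree less than $\Delta$ is $\bigoplus_jP_j$, and the nonzero elements of $P_j$ have degrees from $\deg D_j$ to $\deg D_{j+1}-1$. The map $\lead_j$ identifies $P_j$ with $k^{I_j}$. It sends the filtration by degree to a translate of $U_\bullet(p_{I_j})$ that depends only on $p$.

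We have $V(-D_j)=V\cap\bigoplus_{j'\ge j}P_{j'}$. So the associated graded space $\gr V\subset\bigoplus_jP_j$ is identified with $\bigoplus_jW_j$. Passing to the first nonzero component of a polynomial does not increase its degree, so $\wt\gr V\le\wt V$. If $\Omega_j$ is the Schubert cell that contains $W_j$, we obtain
\begin{equation}
\label{eq:wt}
\wt V\ge\wt\gr V=\sum_j\bigl(\dim\Omega_j+r_j(\deg D_j-R_{j-1})\bigr).
\end{equation}
On the other curve the order of the summands is reversed, and in the same way
\begin{equation}
\label{eq:wt'}
\wt V'\ge\sum_j\bigl(\dim\Omega'_j+r'_j(\deg D'_j-(r+1)+R'_j)\bigr).
\end{equation}

There are finitely many choices for the numbers $r_j,r'_j$ and the cells $\Omega_j,\Omega'_j$, so we may fix them. Put $\nu_j=\max(0,R_j-R'_{j-1})$. By Lemma~\ref{lem:graded} and Corollary~\ref{cor:cells}, the point $c^{(j)}$ lies in a closed set $S_j\subset\G_m^{I_j}$ with
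\[
\dim S_j\le|I_j|+\dim\Omega_j+\dim\Omega'_j-\nu_j(|I_j|-r_j-r'_j+\nu_j).
\]
The set $S_j$ is defined in terms of $p$ and $q$ alone, so Proposition~\ref{prop:transversal} applies. Together with \eqref{eq:wt} and \eqref{eq:wt'}, it bounds the dimension of our set by $|I|+\omega-\Sigma$, where
\begin{multline*}
\Sigma=\sum_j\Bigl(r_j(\deg D_j-R_{j-1})+r'_j(\deg D'_j-(r+1)+R'_j)\\
+\nu_j(|I_j|-r_j-r'_j+\nu_j)\Bigr).
\end{multline*}

It remains to show that $\Sigma\ge(r+1)(\Delta-r-1)$. For $1\le l\le r+1$, define $j=j(l)$ and $j'=j'(l)$ by
\[
R_{j-1}<l\le R_j,\qquad R'_{j'-1}<l\le R'_{j'} .
\]
Lemma~\ref{lem:graded} gives $R_\bullet\le R'_\bullet$. Hence $j'\le j$, and for each $j_0$ there are exactly $\nu_{j_0}$ values of $l$ with $j=j'=j_0$. So $\Sigma$ is the sum over $l$ of the terms
\[
(\deg D_j-R_{j-1})+(\deg D'_{j'}-(r+1)+R'_{j'})+
\begin{cases}
|I_j|-r_j-r'_j+\nu_j&\text{if }j'=j,\\
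0&\text{if }j'<j.
\end{cases}
\]
If $j'=j$, then $\nu_j=R_j-R'_{j-1}$ and the term equals $\Delta-r-1$. If $j'<j$, then $\deg D_j+\deg D'_{j'}\ge\Delta$ and $R'_{j'}\ge l>R_{j-1}$, so the term is larger.
\end{proof}

\section{The space of limit linear series}
\label{sec:main}

In this section we prove the upper bound in Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:upper}
Fix $\Gamma$ of pseudocompact type, the genera, the lengths, a rank $r$ and a type of degree $d$. Assume that the characteristic is $0$ or that $\Gbar$ is a path. For a general enriched curve we have $\dim G(X,n,e)\le\rho(g,r,d)$, and $G(X,n,e)$ is empty if $\rho(g,r,d)<0$.
\end{theorem}

We let each group of parallel nodes collapse to one point on each of its two components. As in \cite{EH}, a linear series then splits into a ramified series on the component and a space of polynomials at each of these points. The gluing constants may tend to $0$ or $\infty$ in the process. We account for this by perturbing the schedule, which is the reason for allowing real times.

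\subsection{The degeneration}

For every vertex $v$ choose a curve $Y_v$ of genus $g_v$ with one marked point $o_{v,\eps}$ for each edge $\eps$ of $\Gbar$ at $v$. We take these pointed curves to be independently generic over $k$. Choose rational functions $z_{v,\eps}$ that are uniformisers at the marked points. Let $F$ be an algebraically closed field over which all of this is defined. We require that $F$ contains, for every node, elements $\xi_i,\xi'_i,\bar e_i$, all of them algebraically independent over a field of definition of the previous data. Let $K=F((t^\R))$.

Put $Z_v=(Y_v)_K$. Let $\eps$ be an edge from $v$ to $v'$ and let $i\in I_\eps$. We define $p_i\in Z_v(K)$ to be the point that reduces to $o_{v,\eps}$ and has $z_{v,\eps}(p_i)=t\xi_i$. We define $q_i\in Z_{v'}(K)$ in the same way from $\xi'_i$. With $x=z_{v,\eps}/t$ and $x'=z_{v',\eps}/t$, we take $x-\xi_i$ and $x'-\xi'_i$ as local coordinates, and we put $e_i=\bar e_i$ in these coordinates. The elements $t\xi_i,t\xi'_i,t^2\bar e_i$ are algebraically independent over the field of definition just mentioned. So this defines a geometric generic point $(X,n,e)$ of the stack of enriched curves, and it suffices to prove the theorem for this curve.

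Since $G^r_{d_v}(Y_v)$ is projective, a linear series $(L,V)$ on $Z_v$ extends over $\Ocal$. It has a reduction $(\bar L,\bar V)$ on $Y_v$. Fix an edge $\eps$ at $v$, write $o=o_{v,\eps}$ and $z=z_{v,\eps}$, and choose a generator of the extension of $L$ near $o$. Every $f\in V$ is then a scalar multiple of an element of $\Ocal[[z]]$. After substituting $z=tx$, it becomes a power series in $x$ whose coefficients tend to zero. We call $f$ \emph{integral} if these coefficients lie in $\Ocal$. Let $\widehat V\subset F[x]$ be the space of reductions of the integral elements of $V$.

\begin{lemma}
\label{lem:bubble}
The space $\widehat V$ has dimension $r+1$ and consists of polynomials of degree at most $d_v$. Moreover $\wt\widehat V$ is at most the weight of $\bar V$ at $o$.
\end{lemma}
\begin{proof}
Let $f=\sum f_mz^m$ be a section over $\Ocal$ whose reduction on $Y_v$ is nonzero and vanishes to order $a\le d_v$ at $o$. The coefficient $f_at^a$ of $x^a$ has valuation $a$, and all later coefficients have larger valuation. So the integral multiples of $f$ reduce to polynomials of degree at most $a$. In particular $\widehat V$ is the reduction of the image of $V$ in $K^{d_v+1}$ under the first $d_v+1$ coefficients. This gives the first statement.

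Now let $a_0<\dots<a_r$ be the vanishing sequence of $\bar V$ at $o$, and lift a basis with these orders to sections $f^0,\dots,f^r$. Every nonzero element of $\langle f^0,\dots,f^l\rangle$ is a multiple of a section whose reduction is nonzero and vanishes to order at most $a_l$. So $\widehat V$ contains an $(l+1)$-dimensional space of polynomials of degree at most $a_l$.
\end{proof}

Let $\eps$ be an edge from $v$ to $v'$, and let $\gamma\in\R^{I_\eps}$. Choose $\beta>0$ with $\beta|\gamma_i-\gamma_{i'}|<1$ for all $i,i'$. The \emph{perturbed schedule} is obtained by replacing $\mu_i$ by $\mu_i+\beta\gamma_i$, keeping $n_i$ and $m_i$.

\begin{lemma}
\label{lem:perturb}
Let $(V,V',c)$ be compatible on $Z_v$ and $Z_{v'}$. Suppose that, with respect to the chosen generators, $c_i$ has leading term $\bar c_it^{\gamma_i}$. Then $(\widehat V,\widehat V',\bar c)$ is compatible for the perturbed schedule, the points $\xi,\xi'$ and the element $\bar e$.
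\end{lemma}
\begin{proof}
The original times are integers. So the times of the perturbed schedule are the numbers $\tau_j+\beta\delta$, where $\delta$ is a value of $\gamma$ on $I_j$, and they are ordered lexicographically by $(j,\delta)$. At such a time the visited set is $\{i\in I_j\mid\gamma_i=\delta\}$, and the two divisors are
\[
D_j+\sum_{i\in I_j,\ \gamma_i<\delta}\xi_i\qquad\text{and}\qquad D'_j+\sum_{i\in I_j,\ \gamma_i>\delta}\xi'_i ,
\]
where $D_j$ and $D'_j$ now denote the corresponding divisors on $\mathbb A^1_F$.

The pairs $(f,t^{-\delta}f')$ with $(f,f')\in C_j$ form a subspace of $V\oplus V'$ of dimension at least $r+1$. Its reduction is a subspace of $\widehat V\oplus\widehat V'$ of the same dimension. An integral pair $(f,f'')$ in this subspace satisfies
\[
t^{-\delta}c_i\,\bar e_i^{\,u_{ji}}\lead_j(f)_i=\lead'_j(f'')_i\quad\text{for }i\in I_j .
\]
Taylor coefficients at $\xi_i$ and $\xi'_i$ commute with reduction. If $\gamma_i<\delta$, the equation shows that $\lead_j(f)_i$ reduces to $0$. If $\gamma_i>\delta$, it shows that $\lead'_j(f'')_i$ reduces to $0$. If $\gamma_i=\delta$, it reduces to the gluing equation with constant $\bar c_i\bar e_i^{\,u_{ji}}$. These are the conditions of Definition~\ref{def:compatible} at the time $\tau_j+\beta\delta$.
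\end{proof}

\subsection{The dimension count}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $E$ be the number of edges of $\Gbar$, and choose Poincar\'e bundles on the $Y_v$. Let
\[
\Pcal\longrightarrow\Bigl(\prod_vG^r_{d_v}(Y_v)\Bigr)\times_F\Spec\Ocal
\]
be the torsor that parametrises an isomorphism $c_i\colon L_v|_{p_i}\to L_{v'}|_{q_i}$ for every node. Compatibility defines a closed subset $\Zcal\subset\Pcal_K$, and $G(X,n,e)$ is its quotient by a free action of $\G_m^E$. So it suffices to show that every irreducible component $S$ of $\Zcal$ has dimension at most $\rho(g,r,d)+E$. Note that $\dim S\ge E$.

Choose a $K$-point of $S$, and let $\gamma_i$ be the valuation of its coordinate $c_i$. The translate of $S$ by $(t^{-\gamma_i})_i$ has a point that extends to an $\Ocal$-point of $\Pcal$. By Lemma~\ref{lem:reduction}, the reductions of such points form a closed set $\bar S\subset\Pcal_F$ of dimension $\dim S$.

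Stratify $\prod_vG^r_{d_v}(Y_v)$ by the weights $\omega_{v,\eps}$ at the points $o_{v,\eps}$. By Theorem~\ref{thm:EH}, a stratum has dimension at most
\[
\sum_v\Bigl(\rho(g_v,r,d_v)-\sum_{\eps\ni v}\omega_{v,\eps}\Bigr).
\]
Consider a point of $\bar S$ over this stratum, and an edge $\eps$ from $v$ to $v'$. By Lemmas~\ref{lem:bubble} and~\ref{lem:perturb}, the coordinates $(\bar c_i)_{i\in I_\eps}$ of the point lie in the set of Proposition~\ref{prop:rational} for the perturbed schedule, with $\omega=\omega_{v,\eps}+\omega_{v',\eps}$. Here we use that $d_v,d_{v'}<\Delta_\eps$. That set is invariant under a common scalar, so the choice of generators plays no role. The perturbed schedule depends only on $\gamma$ and has the same $\Delta_\eps$. Hence the fibres of $\bar S$ over the stratum have dimension at most
\[
\sum_\eps\bigl(|I_\eps|+\omega_{v,\eps}+\omega_{v',\eps}-(r+1)(\Delta_\eps-r-1)\bigr).
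\]
When we add the two bounds the weights cancel, and we get
\[
\dim S\le\sum_v\rho(g_v,r,d_v)+\sum_\eps\bigl(|I_\eps|-(r+1)(\Delta_\eps-r-1)\bigr).
\]
We have $\rho(g_v,r,d_v)=(r+1)(d_v-r)-rg_v$, and the term for $\eps$ equals
\[
1-(r+1)(\Delta_\eps-|I_\eps|)-r(|I_\eps|-1)+r(r+1).
\]
The tree $\Gbar$ has $E+1$ vertices. By \eqref{eq:genus} and \eqref{eq:degree}, the bound is therefore $(r+1)(d-r)-rg+E=\rho(g,r,d)+E$.
\end{proof}

\begin{remark}
In characteristic $0$ one can also impose ramification at general smooth points of $X$. These become further marked points on the $Y_v$, and their weights can only increase under reduction. The same proof gives the bound $\rho(g,r,d)$ minus the total imposed weight.
\end{remark}

\section{Comparison to work by Osserman}
\label{sec:osserman}

We now identify $G(X,n,e)$ with Osserman's space and finish the proofs of Theorems~\ref{thm:main} and~\ref{thm:mainsmooth}. We use the form of his definition for pseudocompact type given in \cite[Section 2]{Oss16}. It is recalled in \cite[Section 2]{He1}, and it is shown to agree with the general definition in \cite{Oss19}.

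Let $\widetilde X$ be obtained from $X$ by inserting a chain of $n_i-1$ rational curves at each node. This is the special fibre of the regular model of a smoothing of $(X,n,e)$. So a smoothing induces an enriched structure on $\widetilde X$, and all enriched structures arise in this way \cite{Maino}.

Osserman fixes an admissible multidegree on $\widetilde X$, meaning one that is nonnegative and of total degree at most $1$ on each chain. He also fixes twists $w_v$ of it that are concentrated at the vertices, such that $w_{v'}$ is obtained from $w_v$ by $b_\eps$ twists along $\eps$. A line bundle on $\widetilde X$ then gives line bundles $L_v$ of degree $d_v$ on the $Z_v$. After $\tau$ twists along $\eps$, the chain at the node $i$ has degree $0$ exactly when $\tau$ lies in a certain class $\mu_i$ modulo $n_i$.

These data form a type in the sense of Section~\ref{subsec:lls}. Concentration gives the inequalities $\Delta_\eps>d_v$, and adding up the degrees on the components and chains gives \eqref{eq:degree}. His twisting divisors are the $D_j$ and $D'_j$, and he constructs isomorphisms
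\[
\phi_j\colon L_v(-D_j)/L_v(-D_{j+1})\longrightarrow L_{v'}(-D'_j)/L_{v'}(-D'_{j-1}).
\]
A limit linear series is a line bundle on $\widetilde X$ together with spaces $V_v$ that satisfy a multivanishing inequality and a gluing condition. In the notation of Lemma~\ref{lem:graded}, these two conditions read
\[
R_j\le R'_j\qquad\text{and}\qquad\dim(\phi_jW_j\cap W'_j)\ge\max(0,R_j-R'_{j-1}).
\]

\begin{proposition}
\label{prop:osserman}
The points of Osserman's space of limit linear series are those of $G(X,n,e)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:graded}, we only have to show that $\phi_j$ is multiplication by $c^{(j)}$ for suitable constants $c_i$. A scalar depending on $j$ does not matter.

Extend the line bundle to the regular model of a smoothing. Let $\Lcal_\tau$ be the result of $\tau$ twists along $\eps$, starting from $w_v$. We normalise these sheaves so that they agree at the generic point of $Z_v$. Then $\Lcal_\tau|_{Z_v}$ maps to $L_v$ by inclusion, and $\Lcal_\tau|_{Z_{v'}}$ maps to $L_{v'}$ by multiplication with $t^{b_\eps-\tau}$.

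Suppose that $i$ is visited at time $\tau$. Then $\Lcal_\tau$ has degree $0$ on the chain at $i$, so it has a generator $\sigma$ near the node $xy=e_it^{n_i}$ of the smoothing. The gluing map at time $\tau$ sends the class of $\sigma$ on $Z_v$ to the class of $\sigma'=t^{b_\eps-\tau}\sigma$ on $Z_{v'}$. The sheaf $\Lcal_{\tau+n_i}$ is generated there by $x\sigma$. So the gluing map at time $\tau+n_i$ sends the class of $x\sigma$ to that of
\[
t^{b_\eps-\tau-n_i}x\sigma=e_i\,y^{-1}\sigma' .
\]
In terms of leading coefficients, each further visit to $i$ multiplies the gluing constant by $e_i$. We let $c_i$ be the constant at time $\mu_i$.

Finally, the line bundles on $\widetilde X$ with given restrictions $L_v$ form a torsor under $\prod_\eps\G_m^{I_\eps}/\G_m$, and this group acts by scaling the $c_i$.
\end{proof}

The remaining input is Osserman's smoothing theorem.

\begin{theorem}[{\cite[Theorem 1.1 and Section 6]{Oss19}}]
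\label{thm:osserman}
Let $(X,n,e)$ be of pseudocompact type. Every irreducible component of the space of limit linear series has dimension at least $\rho(g,r,d)$. If the space has dimension $\rho(g,r,d)$, then in every smoothing each limit linear series is the limit of a $g^r_d$ on the geometric generic fibre.
\end{theorem}

\begin{corollary}
\label{cor:pure}
Under the hypotheses of Theorem~\ref{thm:main}, the space of limit linear series is empty or of pure dimension $\rho(g,r,d)$, and all its points are limits in every smoothing.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:upper}, Proposition~\ref{prop:osserman} and Theorem~\ref{thm:osserman}.
\end{proof}

\begin{corollary}
\label{cor:limits}
Let $(X,n,e)$ be a very general enriched curve of pseudocompact type, in characteristic $0$ or with $\Gbar$ a path, and let $\Xcal$ be any smoothing. The limits of $g^r_d$'s on the geometric generic fibre of $\Xcal$ are exactly the limit linear series of rank $r$ and degree $d$ on the curves $(X,Mn,e)$ with $M\ge1$.
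\end{corollary}
\begin{proof}
There are countably many choices of $M$, $r$ and the type, so we may assume that Corollary~\ref{cor:pure} holds for all of them. A finite extension of $k[[t]]$ of degree $M$ has a uniformiser $s$ with $t\equiv s^M$ modulo $s^{M+1}$. So the base change of $\Xcal$ is a smoothing of $(X,Mn,e)$. By the specialisation theorem in \cite{Oss19}, every $g^r_d$ has a limit linear series as its limit after such a base change. The converse is Corollary~\ref{cor:pure}, applied to the base change $t=s^M$.
\end{proof}

\begin{remark}
For a given multidegree the space can be empty even when $\rho\ge0$. By the existence theorem on smooth curves and specialisation, it is nonempty for some $M$ and some multidegree.
\end{remark}

\section{Comparison to work by Caporaso and He}
\label{sec:binary}

A \emph{binary curve} of genus $g$ consists of two copies of $\mathbb P^1$ glued along $N=g+1$ pairs of points $p_i,q_i$. A line bundle of bidegree $(d_1,d_2)$ is given by gluing constants $c\in\G_m^N$, up to a scalar. For $0\le d_1,d_2\le g$, its space of sections is
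\[
c\,U_{d_1+1}(p)\cap U_{d_2+1}(q).
\]
The enriched structure does not appear here, because each node is visited only once.

If this intersection has dimension at least $r+1$, then the relative position of the two flags has length at least $(r+1)(g-d+r)$, where $d=d_1+d_2$. So Theorem~\ref{thm:flags} contains the Brill--Noether bound for general binary curves, which is due to Caporaso \cite{Cap} for $r\le2$ and to He \cite{He2} in general. He also allows certain ramification conditions, taken along an increasing sequence of divisors supported at two general points.

Theorem~\ref{thm:flags} controls all twists at the two points at infinity simultaneously. We need this in Section~\ref{sec:main}, where the two curves $Y_v$ and $Y_{v'}$ impose unrelated Schubert conditions. Recording the dimensions of all twists at two marked points by a permutation follows Pflueger's treatment of twice-marked smooth curves \cite{Pfl}. The use of tropicalisation to bound the dimension of a Brill--Noether locus, as in Section~\ref{sec:trop}, goes back to \cite{CDPR}.

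\appendix

\section{An inequality for permutations}

\begin{lemma}
\label{lem:perm}
Let $\pi$ and $\pi'$ be permutations of $\{1,\dots,N\}$ and $\{1,\dots,N-1\}$. Let $\phi$ be a strictly increasing and $\psi$ a strictly decreasing real function on $\{1,\dots,N-1\}$, and assume that \eqref{eq:twosides} holds. Let $\mathcal T$ be the set of $a$ with $\phi(a)=\psi(\pi'(a))$. Then
\[
\ell(\pi)\le\ell(\pi')+\sum_{a\in\mathcal T}\bigl(h_\pi(a,\pi'(a))-h_{\pi'}(a,\pi'(a))\bigr).
\]
\end{lemma}
\begin{proof}
For any permutation $\sigma$ we have
\begin{equation}
\label{eq:corner}
h_\sigma(i,\sigma(i))=h_\sigma(i-1,\sigma(i)-1)=\#\{j<i\mid\sigma(j)>\sigma(i)\},
\end{equation}
and the sum of these numbers over $i$ is $\ell(\sigma)$.

We first claim that for every $i$, with $b=\pi(i)$,
\begin{equation}
\label{eq:first}
h_\pi(i,b)\le h_{\pi'}(i-1,b-1).
\end{equation}
If $i=1$ or $b=N$, both sides are $0$. If $b=1$, both sides are $i-1$. If $i=N$, both sides are $N-b$. In the remaining cases, monotonicity shows that $\phi(i-1)<\psi(b-1)$ or $\phi(i)>\psi(b)$. In the first situation we apply \eqref{eq:twosides} at $(i-1,b-1)$ and use \eqref{eq:corner}. In the second we apply \eqref{eq:twosides} at $(i,b)$. This proves the claim.

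Now sum \eqref{eq:first} over $i$ and count the same pairs in the other order:
\begin{align*}
\ell(\pi)&\le\#\{(i,a)\mid a<i,\ \pi'(a)\ge\pi(i)\}\\
&=\sum_{a=1}^{N-1}\#\{i>a\mid\pi(i)\le\pi'(a)\}\\
&=\sum_{a=1}^{N-1}\bigl(h_\pi(a,\pi'(a))+\pi'(a)-a\bigr)
=\sum_{a=1}^{N-1}h_\pi(a,\pi'(a)).
\end{align*}
For $a\notin\mathcal T$, either case of \eqref{eq:twosides}, together with \eqref{eq:corner} for $\pi'$, gives $h_\pi(a,\pi'(a))\le h_{\pi'}(a,\pi'(a))$. Since $\sum_ah_{\pi'}(a,\pi'(a))=\ell(\pi')$, the lemma follows.
\end{proof}

\end{document}
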